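\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tp}{\mathrm{t}^+}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Invariant summation on noncommutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nori sums a divergent series indexed by a commutative group by convolving it with a kernel that makes it absolutely convergent. We determine the groups on which the result is independent of the kernel. A finitely generated group has this property for rapidly decreasing kernels if and only if it is finite-by-nilpotent, and the sum is then a limit of smoothly truncated sums. It has the property for absolutely summable kernels if and only if it is finite-by-abelian. For finitely supported kernels and vector-valued series, an arbitrary group has the property if and only if it is amenable and left-orderable modulo a locally finite normal subgroup. In each case, failure is witnessed by bounded series.
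\end{abstract}

\maketitle

\section{Introduction}

Nori \cite{N} showed that many divergent series, including those that define the Dirichlet $L$-functions of nontrivial characters, have a sum dictated by linearity and translation invariance. His construction uses the commutativity of the indexing group at its first step, to show that the sum is well defined. We find exactly what can replace commutativity. There are three answers, according to the decay required of the kernels. They are Theorems \ref{A}, \ref{B} and \ref{C}.

\subsection{Summation by kernels}

Let $G$ be a discrete group. A \emph{series} is a function $a:G\to\C$. We write $\Sigma u$ for the sum of $u\in\ell^1(G)$, and $ca$ for the convolution
\[(ca)(g)=\sum_{h\in G}c(h)a(h^{-1}g).\]
An element of $G$ is identified with its Dirac mass. Thus $ga$ is a left translate of $a$, and $1$ is the Dirac mass at the identity.

A \emph{summation method} is a linear functional $\sigma$ on a left-invariant space of series containing $\ell^1(G)$, which extends $\Sigma$ and satisfies $\sigma(ga)=\sigma(a)$. These are Hardy's axioms \cite[\S1.3]{Ha}, transferred to $G$. If $c\in\C G$ has nonzero sum and $ca\in\ell^1(G)$, the only value that a summation method can give to $a$ is
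\begin{equation}\label{value}
(\Sigma c)^{-1}\,\Sigma(ca).
\end{equation}

Formula (\ref{value}) also makes sense for kernels of infinite support. If $G$ is finitely generated, with word length $|g|$, put
\[\|c\|_{(s)}=\sum_g|c(g)|(1+|g|)^s\qquad(s\geq0).\]
These norms are submultiplicative. The algebra $\Sch(G)$ of \emph{rapidly decreasing} kernels is defined by the finiteness of all of them. It acts on the \emph{tempered} series, those bounded by a polynomial in $|g|$. We consider three settings.
\[
\begin{array}{l|l|l}
 &\text{kernel }c&\text{series }a\\ \hline
\text{t-summation}&\text{finitely supported}&\text{arbitrary}\\
\tp\text{-summation}&\text{rapidly decreasing}&\text{tempered}\\
\ell^1\text{-summation}&\text{absolutely summable}&\text{bounded}
\end{array}
\]
The first two are from \S1.1 and \S6.4 of \cite{N}; see also Remark \ref{twostep}. In each setting, $a$ is \emph{summable} if there is a kernel $c$ with $\Sigma c\neq0$ and $ca\in\ell^1(G)$. The summation is \emph{consistent} if (\ref{value}) never depends on the choice of $c$. For commutative $G$, consistency follows from $c'(ca)=c(c'a)$.

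\subsection{$\tp$-summability}

A group is \emph{finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient.

\begin{thm}\label{A}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item $\tp$-summation on $G$ is consistent.
\item $\tp$-summation of bounded series on $G$ is consistent.
\item $G$ is finite-by-nilpotent.
\end{enumerate}
If they hold, the sum of every $\tp$-summable series $a$ equals
\begin{equation}\label{limit}
\lim_{R\to\infty}\sum_{g\in G}a(g)\Phi_R(g),
\end{equation}
where $\Phi_R$ is any of the families of smooth cut-off functions defined in \S\ref{cutoff}. This limit is a summation method on the linear span of the $\tp$-summable series.
\end{thm}

So whenever the algebraic sum is well defined, it has an analytic meaning. If the decay condition on kernels is dropped, commutativity is needed up to a finite subgroup.

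\begin{thm}\label{B}
For a finitely generated group $G$, $\ell^1$-summation is consistent if and only if the commutator subgroup of $G$ is finite.
\end{thm}

\subsection{t-summability}

On a noncommutative group the t-summable series need not form a vector space. For instance, let the Klein bottle group $\langle x,y\mid x^2=y^2\rangle$ act on $\Z$ by $x\cdot n=-n$ and $y\cdot n=1-n$. Put $a(g)=g\cdot0$ and $b(g)=\frac12-a(g)$. Then $(1+x)a=(1+y)b=0$, but the constant series $a+b$ is not t-summable.

The remedy is to apply (\ref{value}) to vector-valued series. Sums of matrices are taken entry by entry. Call $C\in M_n(\C G)$ \emph{admissible} if the complex matrix $\Sigma C$ is invertible. A column $\ba$ of $n$ series is \emph{t-summable} if $C\ba\in\ell^1(G)^n$ for an admissible $C$, and its value is then
\begin{equation}\label{mvalue}
(\Sigma C)^{-1}\,\Sigma(C\ba)\in\C^n.
\end{equation}
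The entries of t-summable columns will be called \emph{determinate} series.

This notion comes directly from the axioms. Every row $d$ over $\C G$ with $d\ba\in\ell^1(G)$ imposes the equation $(\Sigma d)\xi=\Sigma(d\ba)$ on the unknown sum $\xi\in\C^n$. The column is t-summable exactly when the coefficients of these equations have rank $n$. For commutative $G$, multiplication by the adjugate of $C$ shows that the determinate series are just Nori's t-summable series.

\begin{thm}\label{C}
For an arbitrary discrete group $G$, the following are equivalent.
\begin{enumerate}
\item The value (\ref{mvalue}) of a t-summable column never depends on $C$.
\item The same holds for columns of bounded series.
\item Some summation method is defined on all determinate series.
\item $G$ is amenable, and every infinite finitely generated subgroup of $G$ maps onto $\Z$.
\item $G$ has a locally finite normal subgroup $T$ such that $G/T$ is amenable and left-orderable.
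\end{enumerate}
\end{thm}

In particular, Nori's formula (\ref{value}) with finitely supported kernels is valid on all these groups. Recall that a group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. For such groups, columns are not needed in the converse.

\begin{cor}\label{D}
On a locally indicable group $G$, t-summation of scalar series is consistent if and only if $G$ is amenable.
\end{cor}

We do not know whether, for a general group, the case $n=1$ of Theorem \ref{C}(1) implies the other cases. Theorems \ref{A} and \ref{B} involve only scalar series.

\subsection{Examples and earlier work}

The three classes are distinct.

\smallskip\noindent
\textbf{Example 1.} On the integer Heisenberg group, t-summation and $\tp$-summation are consistent, and $\ell^1$-summation is not.

\smallskip\noindent
\textbf{Example 2.} On the Klein bottle group, the lamplighter group and the Baumslag--Solitar group $BS(1,2)$, only t-summation is consistent.

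\smallskip\noindent
\textbf{Example 3.} On nonabelian free groups none of the three is consistent. Corollary \ref{D} gives the same conclusion for Thompson's group $F$, by its nonamenability, recently announced by OpenAI (see \cite{KL}).

\smallskip
For series indexed by the natural numbers, existence and uniqueness of sums under Hardy's axioms are studied by Lyubich \cite{Ly} and by Dawson and Molnar \cite{DM}. In \S7 of \cite{N}, Nori treats noncommutative groups by restricting the class of series, in particular by requiring a certain Ext class to vanish. He does not determine the groups for which it always vanishes. His example of the sign function on $\Z$ is the prototype of Lemma \ref{torsion}.

The main step towards Theorems \ref{A} and \ref{B} is Proposition \ref{main}, which builds a series with two different sums from a large conjugacy class. Its choice of conjugating elements in general position resembles the switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}, who characterize finitely generated virtually nilpotent groups by their bounded harmonic functions. Here the word lengths of these elements must also be controlled, and this brings in Gromov's theorem on polynomial growth.

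Theorem \ref{C} uses analytic versions of two algebraic results. Lemma \ref{indep} extends to $\ell^1$ coefficients a theorem of Howie--Schneebeli \cite{HS} and Gersten \cite{Ge} on locally indicable groups. Proposition \ref{onto} is a bounded form, over $\C$, of Bartholdi's theorem \cite{Ba} that over the group algebra of a nonamenable group, some free module of finite rank embeds in one of smaller rank.

\subsection{}
Sections 2 and 3 construct series with two different sums. Section 4 proves Theorems \ref{A} and \ref{B}. Section 5 constructs the summation method of Theorem \ref{C}. Section 6 proves the converse and Corollary \ref{D}. In estimates, $K$ denotes a constant that may change from line to line.

\section{Paradoxical series}

\subsection{Definitions}

In each of the three settings, $(cd)a=c(da)$ by absolute convergence.

\begin{dfn}
Let $\K$ be one of the algebras $\C G\subset\Sch(G)\subset\ell^1(G)$. A \emph{$\K$-paradox} consists of a bounded series $a$ and kernels $c,d\in\K$ with
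\[\Sigma c\neq0,\qquad ca=0,\qquad da\in\ell^1(G),\qquad\Sigma(da)\neq0.\]
\end{dfn}

Given a paradox, the kernel $c$ assigns the value zero to $a$. For small $\tau\neq0$, the kernel $c+\tau d$ assigns a nonzero value. So summation of bounded series with kernels in $\K$ is inconsistent.

Let $G$ be finitely generated, let $x\in G$, and let $F$ be a smooth function on the unit circle $\T$ with Fourier series $\sum_m\widehat F(m)z^m$. We put
\[F(x)=\sum_{m\in\Z}\widehat F(m)x^m\in\Sch(G).\]
The map $F\mapsto F(x)$ is a homomorphism of algebras, and $\Sigma F(x)=F(1)$.

\subsection{Torsion and roots}

\begin{lem}\label{torsion}
If $G$ has no $\C G$-paradox, its elements of finite order form a locally finite normal subgroup.
\end{lem}

\begin{proof}
It suffices to show that any two finite subgroups $H_1,H_2$ generate a finite group $H$. Form the bipartite graph whose vertices are the cosets $H_1h$ and $H_2h$, with an edge from $H_1h$ to $H_2h$ for each $h\in H$. It is connected and locally finite.

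If $H$ is infinite, there is an infinite simple path starting at the vertex $H_2$. Let $h_0,h_1,\dots$ be its edges, and put $a=\sum_j(-1)^jh_j$. Let $c$ and $d$ be the indicator functions of $H_1$ and $H_2$. Then $(ca)(g)$ and $(da)(g)$ are the sums of $a$ over $H_1g$ and $H_2g$. Every vertex of the path other than the first meets exactly two of its edges, and these have opposite signs. Hence $ca=0$ and $da=d$, which is a paradox.
\end{proof}

\begin{lem}\label{roots}
Let $G$ be finitely generated. If $x^k=y^k$ for some $k\geq1$ and $x^{-1}y$ has infinite order, then $G$ has an $\Sch$-paradox.
\end{lem}

\begin{proof}
Choose a smooth function $\psi$ on $\T$ that vanishes near $-1$ and has $\psi(1)=1$. Put $\psi_1(e^{i\theta})=e^{i\theta/k}\psi(e^{i\theta})$ for $|\theta|\leq\pi$. The smooth function
\[F(z)=z\psi(z^k)-\psi_1(z^k)\]
vanishes near $z=1$. So there is a smooth $\gamma$ with $\gamma(1)=1$ and $\gamma F=0$. The element $w=x^k=y^k$ commutes with $x$ and $y$, and therefore
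\[F(x)-F(y)=\psi(w)(x-y).\]
The series $h=\sum_{j\geq0}(x^{-1}y)^jx^{-1}$ takes only the values $0$ and $1$, and $(x-y)h=1$. Put $a=F(x)h=F(y)h+\psi(w)$. Then $a$ is bounded and $\gamma(x)a=0$, while $\gamma(y)a=\gamma(y)\psi(w)$ is absolutely summable with sum $1$.
\end{proof}

\section{Paradoxes from conjugacy classes}

Throughout this section $G$ is finitely generated.

\begin{dfn}
A finite set $\Omega\subset G$ \emph{separates} $x\in G$ if, for every integer $m\neq0$, the map $g\mapsto gx^mg^{-1}$ is injective on $\Omega$. Let $\mu_x(R)$ be the largest size of a set that separates $x$ and lies in the ball $|g|\leq R$.
\end{dfn}

\begin{prop}\label{main}
Let $x\in G$.
\begin{enumerate}
\item[(a)] If $\mu_x$ is unbounded, then $G$ has an $\ell^1$-paradox.
\item[(b)] If $\log\mu_x(R)/\log R\to\infty$ as $R\to\infty$, then $G$ has an $\Sch$-paradox.
\end{enumerate}
\end{prop}

We shall express the Dirac mass, up to a small error in $\ell^1(G)$, as a sum of products $d_ka_k$. Each product corrects the error left by its predecessor. The $k$-th product passes through a function of $x$ supported on its own arc of $\T$. This makes $d_ka_l=0$ for $k\neq l$, so that the whole sum is a single product $da$.

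\subsection{General position}

For $N\geq1$, let $I_N$ be the set of integer triples $(i,j,m)$ with $1\leq i,j\leq N$ and $|m|\leq N$, with the triples $(i,i,0)$ removed. Note that $|I_N|\leq3N^3$.

\begin{lem}\label{position}
Let $F\subset G$ be finite and nonempty. Suppose that $\Omega$ separates $x$ and $|\Omega|>9N^6|F|^2$. Then there are $g_1,\dots,g_N\in\Omega$ such that
\[g_ix^mg_j^{-1}F\ \cap\ g_{i'}x^{m'}g_{j'}^{-1}F=\emptyset\]
whenever $(i,j,m),(i',j',m')\in I_N$ and $\{i,j\}\neq\{i',j'\}$.
\end{lem}

\begin{proof}
Choose the $g_i$ independently and uniformly in $\Omega$. Consider two triples as in the statement. By symmetry we may assume that some $l\in\{i,j\}$ is not in $\{i',j'\}$. Fix all the choices except $g_l$.

The map $g_l\mapsto g_ix^mg_j^{-1}$ is injective on $\Omega$. This is clear if $i\neq j$, and follows from separation if $i=j$, because then $m\neq0$. The two sets can meet only if $g_ix^mg_j^{-1}$ belongs to the fixed set $g_{i'}x^{m'}g_{j'}^{-1}FF^{-1}$. This has probability at most $|F|^2/|\Omega|$. There are at most $9N^6$ pairs of triples, so some choice works for all of them.
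\end{proof}

\subsection{Kernels with disjoint spectra}

Let $\phi(t)$ be a positive multiple of $\exp(-\frac1{t-1}-\frac1{2-t})$ on $(1,2)$, and zero elsewhere, normalized by $\int\phi^2=1$. The $n$-th derivative of $\phi^2$ is bounded by $K^{n+1}n!^2$. Consequently its Fourier transform satisfies
\[|\widehat{\phi^2}(\xi)|\leq K\exp(-2\eta\sqrt{|\xi|})\]
for some $\eta>0$.

For $k\geq3$, define $B_k$ on $\T$ by $B_k(-e^{2\pi i\theta})=\phi(2^k\theta)$ for $0\leq\theta<1$. Then $B_kB_l=0$ for $k\neq l$, and every $B_k$ vanishes on the right half of $\T$. Choose a smooth $\gamma$ supported in that half with $\gamma(1)=1$. Put $c=\gamma(x)$ and $b_k=B_k(x)$, so that
\begin{equation}\label{orth}
\Sigma c=1,\qquad cb_k=0,\qquad b_kb_l=0\quad(k\neq l).
\end{equation}
The $m$-th Fourier coefficient of $B_k$ is $(-1)^m2^{-k}\widehat\phi(m/2^k)$. Hence
\begin{equation}\label{bk}
\|b_k\|_{(s)}\leq K_s2^{ks}\qquad(s\geq0).
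\end{equation}
Likewise $2^kb_k^2=\sum_m\beta_k(m)x^m$, where $\beta_k(m)=(-1)^m\widehat{\phi^2}(m/2^k)$. Thus
\begin{equation}\label{beta}
\beta_k(0)=1,\qquad\sum_m|\beta_k(m)|\leq K2^k,\qquad
\sum_{|m|>8^k}|\beta_k(m)|\leq K2^ke^{-\eta2^k},
\end{equation}
with $K$ independent of $k$.

\subsection{Proof of Proposition \ref{main}}

Fix a large integer $k_0$. We construct finitely supported series $r_k$ for $k\geq k_0$, starting from $r_{k_0}=1$, such that
\begin{equation}\label{rk}
\|r_k\|_\infty\leq2^{(k_0^2-k^2)/2},\qquad|\supp r_k|\leq2^{6k^2}.
\end{equation}

Given $r_k$, let $N=8^k$, and let $F$ be a nonempty set of at most $2^{6k^2}$ elements containing $\supp r_k$. Lemma \ref{position} requires a separating set of size $2^{O(k^2)}$. Such a set exists by hypothesis. In case (b) it can be found in a ball of radius $2^{o(k^2)}$. With $g_1,\dots,g_N$ given by the lemma, put
\[d_k=\frac1N\sum_{i=1}^Ng_ib_k,\qquad a_k=2^k\sum_{j=1}^Nb_kg_j^{-1}r_k.\]
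Then
\[d_ka_k=\frac1N\sum_{i,j}\sum_{m\in\Z}\beta_k(m)\,g_ix^mg_j^{-1}r_k.\]
The triples $(i,i,0)$ contribute exactly $r_k$. Denote the contribution of the triples in $I_N$ by $-r_{k+1}$, and that of the triples with $|m|>N$ by $e_k$. Thus
\begin{equation}\label{tele}
d_ka_k=r_k-r_{k+1}+e_k.
\end{equation}

By Lemma \ref{position}, all the triples of $I_N$ that contribute at a given point of $G$ have the same set $\{i,j\}$. So at most two ordered pairs $(i,j)$ contribute there. By (\ref{beta}),
\[\|r_{k+1}\|_\infty\leq\frac{2K2^k}{8^k}\|r_k\|_\infty\leq2^{-k-1/2}\|r_k\|_\infty\]
if $k_0$ is large. Also $|\supp r_{k+1}|\leq3N^3\,2^{6k^2}\leq2^{6(k+1)^2}$. This proves (\ref{rk}) for $k+1$.

Next, (\ref{rk}) gives $\|r_k\|_1\leq2^{6k^2}$, and so (\ref{beta}) gives
\[\|e_k\|_1\leq K\,16^k\,2^{6k^2}e^{-\eta2^k}.\]
The constant does not depend on $k_0$. We may therefore assume that $\sum_{k\geq k_0}\|e_k\|_1<\frac12$.

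Now define
\[d=\sum_{k\geq k_0}2^{-k^2/4}d_k,\qquad a=\sum_{k\geq k_0}2^{k^2/4}a_k.\]
By (\ref{bk}) and (\ref{rk}), $\|a_k\|_\infty\leq K16^k2^{(k_0^2-k^2)/2}$. So the second sum converges uniformly, and $a$ is bounded. The norms $\|d_k\|_1$ are bounded, so the first sum converges in $\ell^1(G)$. In case (b), $\|d_k\|_{(s)}\leq2^{o(k^2)}$ for each $s$, and hence $d\in\Sch(G)$.

By (\ref{orth}), $ca=0$, and $d_ka_l=0$ for $k\neq l$. Since $r_k\to0$ uniformly, (\ref{tele}) yields
\[da=\sum_{k\geq k_0}d_ka_k=1+\sum_{k\geq k_0}e_k.\]
This belongs to $\ell^1(G)$ and has nonzero sum. \qed

\section{$\tp$-summability}

\subsection{Groups without paradoxes}\label{nopar}

A group has \emph{unique roots} if $x^k=y^k$ with $k\geq1$ implies $x=y$. Such a group is torsion-free. In it, an element $z$ that commutes with $x^k$ commutes with $x$, because $(zxz^{-1})^k=x^k$. We include a proof of the following standard fact.

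\begin{lem}\label{unique}
A finitely generated virtually nilpotent group $Q$ with unique roots is nilpotent.
\end{lem}

\begin{proof}
Assume $Q\neq1$. A nilpotent subgroup of finite index has infinite centre. By the remark above, that centre lies in the centre $Z$ of $Q$.

Suppose $x^k\in y^kZ$. Then $y$ commutes with $x^k$, and so with $x$. Hence $(xy^{-1})^k\in Z$, and therefore $xy^{-1}\in Z$. Thus $Q/Z$ has unique roots, and we conclude by induction on the Hirsch length.
\end{proof}

We need two theorems from group theory.

The first is Gromov's theorem \cite{Gr}, in the form due to van den Dries and Wilkie \cite{DW}. \emph{If the ball of radius $R$ in a finitely generated group has at most $KR^D$ elements for infinitely many integers $R$, with $K$ and $D$ fixed, then the group is virtually nilpotent.}

The second is the Hirsch--Plotkin theorem \cite[12.1.2]{Rob}. \emph{The product of two normal locally nilpotent subgroups is locally nilpotent.}

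\begin{prop}\label{necessity}
A finitely generated group $G$ with no $\Sch$-paradox is finite-by-nilpotent.
\end{prop}

\begin{proof}
By Lemma \ref{torsion}, the elements of finite order form a locally finite normal subgroup $T$. A bar denotes the image in the torsion-free group $\bar G=G/T$. Lemma \ref{roots} says that
\begin{equation}\label{rootsT}
x^k=y^k\text{ for some }k\neq0\quad\Longrightarrow\quad\bar x=\bar y.
\end{equation}

\emph{Step 1. For all $t,y\in G$, the elements $y_i=t^iyt^{-i}$, $i\in\Z$, generate a finitely generated group.}

We adapt the argument of Milnor and Rosset for groups of subexponential growth \cite{Ro}. If $y_0$ lies both in $\langle y_i:i<0\rangle$ and in $\langle y_i:i>0\rangle$, then conjugating these two relations by powers of $t$ shows that finitely many consecutive $y_i$ generate all the others.

Otherwise, after replacing $t$ by $t^{-1}$ if necessary, the groups $Y_j=\langle y_i:i\leq j\rangle$ are strictly increasing. Consider the products
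\[y_n^{\epsilon_n}\cdots y_1^{\epsilon_1},\qquad\epsilon_i\in\{0,1\}.\]
They have length $O(n^2)$. Let $g,g'$ be two of them, and let $j$ be the largest index at which their exponents differ. Then $g^{-1}g'\in Y_j\setminus Y_{j-1}$. This element commutes with no $t^m$ with $m>0$, because $t^{-m}Y_jt^m\subset Y_{j-1}$. So the $2^n$ products are distinct and separate $t$. By Proposition \ref{main}(b) there is an $\Sch$-paradox, a contradiction.

\emph{Step 2. If $H\subset G$ is a finitely generated subgroup and $\bar H$ is virtually nilpotent, then $H\cap T$ is finite, and $\bar H$ has unique roots and is nilpotent.}

Suppose that a finitely generated subgroup of $G$ maps onto $\Z$, with $t\mapsto1$. The kernel is generated by the conjugates of finitely many elements under the powers of $t$. By Step 1, it is finitely generated. Now $\bar H$ has a finite subnormal series whose factors are finite or infinite cyclic. Descending this series, we see that $H\cap T$ is finitely generated. Being locally finite, it is finite.

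Let $x,y\in H$ satisfy $\bar x^k=\bar y^k$ with $k\geq1$. If $\bar x=1$, then $\bar y=1$. Otherwise, note that $y^k$ belongs to $\langle x^k\rangle(H\cap T)$, in which $\langle x^k\rangle$ has finite index. So $y^{kl}=x^{kl'}$ for some $l\geq1$ and $l'\in\Z$. Passing to $\bar G$ gives $l=l'$, and then (\ref{rootsT}) gives $\bar x=\bar y$. Thus $\bar H$ has unique roots, and Lemma \ref{unique} applies.

\emph{Step 3. For every $x\in G$, the normal closure of $\bar x$ in $\bar G$ is locally nilpotent.}

Let $\nu_x(R)$ be the number of distinct elements $\bar g\bar x\bar g^{-1}$ with $|g|\leq R$. Choose one such $g$ for each of them. By (\ref{rootsT}), the chosen elements separate $x$. Hence
\begin{equation}\label{numu}
\nu_x(R)\leq\mu_x(R).
\end{equation}
By Proposition \ref{main}(b), there are $D$ and $R_j\to\infty$ with $\nu_x(R_j)\leq R_j^D$.

Let $H$ be generated by finitely many conjugates $h_ixh_i^{-1}$, $1\leq i\leq n$. An element $\bar g\in\bar H$ is determined modulo the centre $Z(\bar H)$ by the $n$ elements $(\bar g\bar h_i)\bar x(\bar g\bar h_i)^{-1}$. So the ball of radius $R$ in $\bar H/Z(\bar H)$ has at most $\nu_x(KR)^n$ elements for $R\geq1$, where $K$ depends only on $x$ and the $h_i$. Taking $R=\lfloor R_j/K\rfloor$ and applying Gromov's theorem, we find that $\bar H/Z(\bar H)$ is virtually nilpotent. Then so is $\bar H$. By Step 2, $\bar H$ is nilpotent.

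Finally, apply Step 3 to a finite set of generators of $G$. By the Hirsch--Plotkin theorem, $\bar G$ is locally nilpotent, and so nilpotent. Step 2 with $H=G$ shows that $T$ is finite.
\end{proof}

\subsection{Smooth cut-off functions}\label{cutoff}

Let $G$ be finitely generated and finite-by-nilpotent. Its elements of finite order form a finite normal subgroup $T$. By Mal'cev's theorem, $G/T$ is a lattice in a simply connected nilpotent Lie group $L$.

Choose a basis $E_1,\dots,E_n$ of the Lie algebra of $L$, and weights $w_i\geq1$, so that the $j$-th term of the lower central series is spanned by the $E_i$ with $w_i\geq j$. Define coordinates on $L$ by $\log y=\sum t_i(y)E_i$. Functions on $L$ are pulled back to $G$. We use the standard facts (see \cite{Gu}) that $G$ has polynomial growth, and that each of $|g|$ and $\max_i|t_i(g)|$ is bounded by a polynomial in the other.

For any $\Phi\in C_c^\infty(\R^n)$ with $\Phi(0)=1$, and for $R\geq1$, put
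\[\Phi_R=\Phi(t_1/R^{w_1},\dots,t_n/R^{w_n}).\]
On $G$ these functions are finitely supported and uniformly bounded, and they tend pointwise to the constant $1$.

\begin{lem}\label{diff}
For each $s\geq0$ there is a number $D$ such that, for every $J\geq1$ and every $c\in\Sch(G)$ with $\Sigma c=1$,
\[\|(1-c)^J\Phi_R\|_{(s)}=O(R^{D-J}).\]
\end{lem}

\begin{proof}
Write $\partial_Xf(y)=\frac{d}{d\tau}f(\exp(\tau X)y)|_{\tau=0}$, and give $t_i$ the weight $w_i$. By the Campbell--Hausdorff formula, $\partial_{E_j}=\sum_iP_{ij}\,\partial/\partial t_i$, where every monomial of the polynomial $P_{ij}$ has weight at most $w_i-1$. In the variables $t_i/R^{w_i}$, the vector field $R\partial_{E_j}$ is therefore polynomial, with coefficients bounded independently of $R\geq1$. Hence
\[\|\partial_{X_1}\cdots\partial_{X_J}\Phi_R\|_\infty\leq K_JR^{-J}\|X_1\|\cdots\|X_J\|.\]
Let $\lambda$ denote left translation of functions on $L$. We have
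\[1-\lambda(\exp X)=\int_0^1\lambda(\exp\tau X)\partial_X\,d\tau,\qquad
\partial_X\lambda(h)=\lambda(h)\partial_{\mathrm{Ad}(h^{-1})X}.\]
Since $\mathrm{Ad}$ is polynomial in the coordinates, there is a $p=p(J)$ with
\[\|(1-g_1)\cdots(1-g_J)\Phi_R\|_\infty\leq K_JR^{-J}\prod_i(1+|g_i|)^p\]
for all $g_1,\dots,g_J\in G$.

On $G$, the function on the left is supported in $2^J$ translates of $\supp\Phi_R$ by elements of length at most $\sum|g_i|$. The sum of $(1+|g|)^s$ over $\supp\Phi_R$ is $O(R^D)$ for some $D$ independent of $J$. So
\[\|(1-g_1)\cdots(1-g_J)\Phi_R\|_{(s)}\leq K_{J,s}R^{D-J}\prod_i(1+|g_i|)^{p+s}.\]
Now expand the $J$-th power of $1-c=\sum_gc(g)(1-g)$, and use the finiteness of $\|c\|_{(p+s)}$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Clearly (1) implies (2). By Proposition \ref{necessity}, (2) implies (3).

Assume (3). Let $|a(g)|\leq K(1+|g|)^s$, and let $u=ca\in\ell^1(G)$, where $c\in\Sch(G)$ is normalized by $\Sigma c=1$. For every $J\geq1$,
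\[a=(1-c)^Ja+v,\qquad v=\sum_{j=0}^{J-1}(1-c)^ju.\]
Here $v\in\ell^1(G)$ and $\Sigma v=\Sigma u$. With $\check c(g)=c(g^{-1})$, we obtain
\[\sum_ga(g)\Phi_R(g)=\sum_ga(g)\big((1-\check c)^J\Phi_R\big)(g)+\sum_gv(g)\Phi_R(g).\]
If $J>D$, the first sum on the right tends to zero by Lemma \ref{diff}. The second tends to $\Sigma u$ by dominated convergence. Thus (\ref{value}) equals (\ref{limit}), which does not involve $c$. This proves (1).

The limit (\ref{limit}) is linear in $a$. The translate $ga$ is summable with the kernel $cg^{-1}$, and has the same value as $a$. This proves the last assertion. \qed

\begin{rem}\label{twostep}
In \cite[\S6.4]{N}, a series that is not tempered may first be made tempered by a finitely supported kernel of nonzero sum. The equivalence in Theorem \ref{A} holds for this definition too. Only the sufficiency of (3) needs comment.

The ring $\C[G/T]$ is Noetherian, and its augmentation ideal has a centralizing sequence of generators. So this ideal has the Artin--Rees property, and its complement is an Ore set \cite[\S4.2]{MR}. Lifting to $\C G$ and multiplying by the averaging idempotent of $T$, we see that for any $c_1,c_2\in\C G$ of sum $1$ there are $s_1,s_2\in\C G$ of sum $1$ with $s_1c_1=s_2c_2$. If $c_1a$ and $c_2a$ are tempered and $\tp$-summable, the summation method (\ref{limit}) therefore gives them the same value.
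\end{rem}

\subsection{Proof of Theorem \ref{B}}

Suppose that the commutator subgroup $G'$ is finite, and let $e$ be its averaging idempotent. It is central, and the algebra $e\ell^1(G)\cong\ell^1(G/G')$ is commutative. If $a$ is bounded and $ca,c'a\in\ell^1(G)$, summing the identity $ec'(ca)=ec(c'a)$ gives consistency.

Conversely, suppose that $\ell^1$-summation is consistent. Then there is no $\ell^1$-paradox, and so no $\Sch$-paradox. The proof of Proposition \ref{necessity} shows that $T$ is finite and that $\bar G$ has unique roots. By (\ref{numu}) and Proposition \ref{main}(a), every conjugacy class of $\bar G$ is finite. So each element of $\bar G$ commutes with a positive power of every other. By uniqueness of roots, $\bar G$ is abelian. \qed

\section{$\mathrm{t}$-summability on amenable orderable groups}

We first check that conditions (4) and (5) of Theorem \ref{C} are equivalent.

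Assume (4). A subgroup generated by finitely many elements of finite order does not map onto $\Z$, and so it is finite. Hence the elements of finite order form a locally finite normal subgroup $T$. A nontrivial finitely generated subgroup of the torsion-free group $G/T$ is the image of an infinite finitely generated subgroup $H$ of $G$. A surjection $H\to\Z$ kills $H\cap T$. So $G/T$ is locally indicable.

Locally indicable groups are left-orderable \cite{BH}, so (5) follows. Conversely, amenable left-orderable groups are locally indicable, by a theorem of Morris \cite{Mo}. Since locally finite groups are amenable and amenability is preserved by extensions, (5) implies (4).

\subsection{Independence of translates}

\begin{lem}\label{indep}
Let $Q$ be locally indicable, and let $V$ be a finite-dimensional complex vector space. Let $u_1,\dots,u_m:Q\to V$ be absolutely summable, with $\Sigma u_1,\dots,\Sigma u_m$ linearly independent. If $p_i\in\C Q$ and $\sum_ip_iu_i=0$, then every $p_i$ is zero.
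\end{lem}

\begin{proof}
Suppose not. Discarding terms, we may assume that all the $p_i$ are nonzero. Among all such counterexamples, with $Q$, $V$ and $m\geq1$ allowed to vary, choose one that minimizes
\[\nu=\sum_i(|\supp p_i|-1).\]
If $\nu=0$, each $\Sigma p_i$ is nonzero, and summing the relation gives a contradiction. So $\nu>0$.

Replacing $(p_i,u_i)$ by $(p_ig_i^{-1},g_iu_i)$, we may assume that $1\in\supp p_i$ for every $i$. Let $H\neq1$ be the subgroup generated by the supports. Replace $u_i$ by the function $h\mapsto\sum_yu_i(hy)$ on $H$, where $y$ runs over representatives of the cosets $Hy$. This preserves both the relation and the sums. So we may assume $Q=H$.

Choose a surjection $\chi:Q\to\Z$, with kernel $Q_0$, and $t$ with $\chi(t)=1$. Write
\[p_i=\sum_jp_{ij}t^j\quad(p_{ij}\in\C Q_0),\qquad I=\{(i,j):p_{ij}\neq0\}.\]
The set $I$ contains every $(i,0)$. It contains some other pair as well, because the supports generate $Q$. Thus $|I|>m$.

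For $l\in\Z$, let $\bar u_i(l)$ be the sum of $u_i$ over $\chi^{-1}(l)$. The sequences $l\mapsto\bar u_i(l-j)$, for $(i,j)\in I$, are linearly independent. Indeed, a relation among them gives Laurent polynomials $q_i$ with $\sum_iq_i(z)f_i(z)=0$ on $\T$, where $f_i(z)=\sum_l\bar u_i(l)z^l$. The $f_i$ are continuous and $f_i(1)=\Sigma u_i$. So their values are linearly independent at every point of an arc around $1$. All the $q_i$ vanish on that arc, and hence identically.

Choose a finite set $\Lambda\subset\Z$ on which these sequences remain independent. Define absolutely summable functions $v_{ij}:Q_0\to V^\Lambda$ by
\[v_{ij}(x)=\big(u_i(t^{-j}xt^l)\big)_{l\in\Lambda}.\]
Their sums $(\bar u_i(l-j))_{l\in\Lambda}$ are linearly independent. Evaluating the given relation at the points $xt^l$ shows that $\sum_{(i,j)\in I}p_{ij}v_{ij}=0$. This is a counterexample on $Q_0$, and
\[\sum_{(i,j)\in I}(|\supp p_{ij}|-1)=\sum_i|\supp p_i|-|I|<\nu.\]
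This contradicts minimality.
\end{proof}

\subsection{Construction of the summation method}

\begin{prop}\label{exist}
Condition (4) of Theorem \ref{C} implies condition (3).
\end{prop}

\begin{proof}
We have a locally finite normal subgroup $T$ such that $Q=G/T$ is amenable and locally indicable. Let $C\in M_n(\C G)$ be admissible, let $C\ba\in\ell^1(G)^n$, and let $\xi$ be the value (\ref{mvalue}). We claim that for every row $d$ over $\C G$,
\begin{equation}\label{compat}
d\ba\in\ell^1(G)\quad\Longrightarrow\quad\Sigma(d\ba)=(\Sigma d)\xi.
\end{equation}
Put
\[P=\begin{pmatrix}C\\ d\end{pmatrix},\qquad
U=\begin{pmatrix}C&C\ba\\ d&d\ba\end{pmatrix}\in M_{n+1}(\ell^1(G)).\]
If (\ref{compat}) fails, then $\Sigma U$ is invertible. Let a bar denote the homomorphism $\ell^1(G)\to\ell^1(Q)$ given by summation over the cosets of $T$.

We use Tamari's dimension count (see the appendix to \cite{Ba}). Let $E\subset Q$ be a finite set that supports the entries of $\bar P$. By F{\o}lner's criterion, there is a finite $F\subset Q$ with $n|FE|<(n+1)|F|$. Hence some nonzero row $\bar p\in(\C Q)^{n+1}$, supported in $F$, satisfies $\bar p\bar P=0$.

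Lift $\bar p$ to a row $p_0$ over $\C G$. The entries of $p_0P$ lie in $\sum_{\tau\in T_0}(\tau-1)\C G$ for some finite subgroup $T_0$ of $T$. Let $e$ be the averaging idempotent of $T_0$. Then $p=ep_0$ is a lift of $\bar p$ with $pP=0$. It follows that $p(P\ba)=0$, so $pU=0$ and $\bar p\bar U=0$. The rows of $\bar U$ have linearly independent sums, which contradicts Lemma \ref{indep}. This proves (\ref{compat}).

By (\ref{compat}), the formula
\[\sigma(u+d\ba)=\Sigma u+(\Sigma d)\xi\qquad(u\in\ell^1(G),\ d\in(\C G)^n)\]
defines a summation method on $W(\ba)=\ell^1(G)+\sum_i\C G\,a_i$. It is the only one on that space, since any method must give $\ba$ the value $\xi$. The concatenation of two t-summable columns is t-summable. So the spaces $W(\ba)$ form a directed family, and by uniqueness their methods agree. Their union contains every determinate series.
\end{proof}

\section{Necessity of amenability and orderability}

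In this section we construct columns $\ba$ of bounded series with
\begin{equation}\label{syspar}
C\ba=0,\qquad d\ba=1,
\end{equation}
where $C$ is admissible and $d$ is a row over $\C G$. Such a column violates condition (2) of Theorem \ref{C}. Indeed, $C$ gives it the value zero. Adding a small nonzero multiple of $d$ to the first row of $C$ produces an admissible matrix that gives a nonzero value. A solution of (\ref{syspar}) on a subgroup gives one on $G$, by extension by zero.

\subsection{Groups with finite abelianization}

\begin{prop}\label{current}
If $H$ is infinite and finitely generated and does not map onto $\Z$, then (\ref{syspar}) has a bounded solution on $H$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ generate $H$. Let $\nabla$ be the column with entries $1-x_i$, and $d$ the row with entries $1-x_i^{-1}$. The augmentation ideal $\mathfrak m$ of $\C H$ satisfies $\mathfrak m/\mathfrak m^2\cong H^{\mathrm{ab}}\otimes\C=0$. Hence $\mathfrak m=\sum_j\mathfrak m(1-x_j)$, and $\nabla=B\nabla$ for a matrix $B$ with entries in $\mathfrak m$. Then $C=I-B$ is admissible and $C\nabla=0$.

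The column $\ba$ will be a unit electric current from the identity to infinity. The element $\Delta=d\nabla$ is the Laplacian of the Cayley graph of $H$. Let $F\subset H$ be finite and contain the identity. Since the graph is infinite and connected, $\Delta$ is positive definite on functions supported in $F$. So there is a real function $f$, supported in $F$, such that $\Delta f$ agrees on $F$ with the Dirac mass. The minimum principle gives $f\geq0$.

For $\tau\geq0$, sum $\Delta f$ over the subset $\{f>\tau\}$ of $F$. The result is at most $1$. It is also the sum of the drops of $f$ along the edges leaving that subset, and all these drops are positive. Every edge on which $f$ is not constant leaves such a subset. So the entries of $\nabla f$ are bounded by $1$.

Let $F$ exhaust $H$, and let $\ba$ be a pointwise limit of a subsequence of the columns $\nabla f$. It satisfies (\ref{syspar}).
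\end{proof}

\subsection{Nonamenable groups}

For $y\in\R^N$, put $|y|_1=\frac1N\sum|y_j|$ and $|y|_2=(\frac1N\sum y_j^2)^{1/2}$. Kashin's theorem (\cite{Ka}; see also \cite[Chapter 6]{P}) gives a constant $\kappa\in(0,1]$ with the following property.

\emph{For every $N=4m$, there is a subspace $E\subset\R^N$ of dimension $3m$ on which $|y|_1\geq\kappa|y|_2$.}

The idea of placing such subspaces at the vertices of an expanding graph comes from the theory of expander codes; see \cite{GLR}.

\begin{prop}\label{onto}
If $G$ is nonamenable, then for some $m$ there is a $3m\times m$ matrix over $\C G$ that maps $\ell^\infty(G)^m$ onto $\ell^\infty(G)^{3m}$. Moreover, (\ref{syspar}) has a bounded solution on $G$.
\end{prop}

\begin{proof}
By Kesten's criterion \cite{Ke}, convolution by the uniform measure on some finite symmetric subset of $G$ has norm less than $1$ on $\ell^2(G)$. Taking a high power, we obtain a list $s_1,\dots,s_N$, with repetitions allowed and $N=4m$, such that $\frac1N\sum s_j$ has norm at most $\rho=\kappa^2/4$. Let $E$ be as in Kashin's theorem, and let $\pi$ be the orthogonal projection onto $E^\perp$.

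Let $\psi:G\to E$ be finitely supported and nonzero. Define $\psi':G\to\R^N$ by $\psi'_j(s_jg)=\psi_j(g)$. Put $\alpha(g)=|\psi(g)|_2$ and $\beta(g)=|\psi'(g)|_2$, and let
\begin{gather*}
A=\Sigma\alpha,\qquad B=\Sigma\beta,\qquad Y=\sum_g|\pi\psi'(g)|_2,\\
X=\sum_g|\psi(g)|_1=\sum_g|\psi'(g)|_1.
\end{gather*}
Wherever $\psi_j(g)\neq0$, we have
\[|\psi_j(g)|=\Big(\frac{\psi_j(g)^2}{\alpha(g)}\Big)^{1/4}
\Big(\frac{\psi_j(g)^2}{\beta(s_jg)}\Big)^{1/4}
\Big(\sqrt{\alpha(g)\beta(s_jg)}\Big)^{1/2}.\]
Sum over $g$, average over $j$, and apply H\"older's inequality. The last factor is controlled by the norm bound on $\frac1N\sum s_j$, applied to $\sqrt\alpha$ and $\sqrt\beta$. This gives $X\leq A^{1/4}B^{1/4}(\rho\sqrt{AB})^{1/2}$, that is,
\[X^2\leq\rho AB.\]

By the choice of $E$, we have $\kappa A\leq X$. For any $y\in\R^N$,
\[\kappa|y|_2\leq|y-\pi y|_1+|\pi y|_2\leq|y|_1+2|\pi y|_2,\]
and so $\kappa B\leq X+2Y$. Hence $4X^2\leq X(X+2Y)$, which gives $X\leq Y$.

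Thus $\psi\mapsto\pi\psi'$ is bounded below as an operator $\ell^1(G;E)\to\ell^1(G;E^\perp)$. By the Hahn--Banach theorem, its adjoint maps $\ell^\infty(G;E^\perp)$ onto $\ell^\infty(G;E)$. In bases, the adjoint is left convolution by a $3m\times m$ matrix over $\R G$. Complexifying gives the first assertion.

Keep only the first $m+1$ rows, and write them as a square matrix $C$ and a row $d$. Surjectivity of an operator between Banach spaces is an open condition. So we may add a small multiple of the identity to $C$ and assume that it is admissible. A preimage of the column $(0,\dots,0,1)$ solves (\ref{syspar}).
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Section 5 showed that (4) and (5) are equivalent and imply (3). A summation method as in (3) gives every t-summable column the value (\ref{mvalue}), whatever $C$ is. So (3) implies (1), and (1) implies (2). Propositions \ref{current} and \ref{onto} show that (2) implies (4). \qed

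\subsection{Proof of Corollary \ref{D}}

If $G$ is amenable, apply Theorem \ref{C}. Suppose that it is not. The ring $\C G$ is a domain, because $G$ is left-orderable. The rows of the matrix in Proposition \ref{onto} are left linearly independent, by surjectivity. So $(\C G)^{3m}$ embeds in $(\C G)^m$. As in Kielak's appendix to \cite{Ba}, this is impossible over a left Ore domain. There are therefore $b,d\in\C G$ for which $(p,q)\mapsto pb+qd$ is injective.

Let $H$ be the countable group generated by the supports of $b$ and $d$. For a finite $F\subset H$, the map $(p,q)\mapsto p(b+\tau)+qd$ is injective on pairs supported in $F$ when $\tau=0$, and hence for all but finitely many $\tau\in\C$. So we may choose $c=b+\tau$ with $\Sigma c\neq0$ such that $(p,q)\mapsto pc+qd$ is injective on $(\C H)^2$.

Extend the linear functional $pc+qd\mapsto q(1)$ to all of $\C H$. Every linear functional on $\C H$ has the form $r\mapsto(ra)(1)$ for a series $a$ on $H$. This series, extended by zero to $G$, satisfies $ca=0$ and $da=1$. For small $\epsilon\neq0$, the kernels $c$ and $c+\epsilon d$ give it different values. \qed

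\end{document}
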